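\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
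\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\vN}{\operatorname{vN}}

\begin{document}

\title{Crouzeix's inequality and similarity inside operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A12; Secondary 47A25, 46L10, 46L07}
\keywords{Numerical range, Crouzeix's inequality, similarity to a contraction, doubly commuting operators, injective von Neumann algebra}

\begin{abstract}
By the complete Crouzeix inequality, the closed numerical range of an operator $T$ becomes a complete spectral set after a similarity of condition number at most $2$. We prove that this similarity can be chosen in the von Neumann algebra generated by $T$. Consequently, the inequality holds with the sharp constant $2$ for polynomials whose coefficients are arbitrary operators commuting with $T$ and $T^*$, and with the sharp constant $2^n$ for $n$ doubly commuting operators. If the spectral set is enlarged by an arbitrarily small amount, the new inner product is given by a fixed polynomial in $T$ and $T^*$, the same in every dimension. No general principle yields these conclusions from a complete bound: we show that Paulsen's similarity theorem holds inside $\M\vt\B(\ell^2)$ if and only if the von Neumann algebra $\M$ is injective. The main step of the proof is a nonlinear estimate in a noncommutative $L^4$ space, which is transferred to $L^2$ by iteration.
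\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{The numerical range and similarity}
Let $T$ be a bounded operator on a Hilbert space $H$, and let $W(T)=\{\ip{Th}{h}:\norm h=1\}$ be its numerical range. A compact convex set $K$ is a \emph{complete $\kappa$-spectral set} for $T$ if $\norm{F(T)}\le\kappa\max_K\norm F$ for all polynomials $F$ with matrix coefficients; we omit $\kappa$ when it equals $1$. Following the work of B.~and F.~Delyon \cite{DD}, Crouzeix proved that $\overline{W(T)}$ has this property with a universal $\kappa$ \cite{Cr07}. Crouzeix and Palencia lowered the constant to $1+\sqrt2$ \cite{CP}; see also \cite{RS}. The value $2$, conjectured in \cite{Cr04}, was reached in 2026: for scalar polynomials by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}, for matrix polynomials and $\dim H\le3$ by \AA hag, Czy\.z and Virtanen \cite{ACV}, and in general by OpenAI \cite{OAI,OAI2}. Putinar and Tsikalas \cite{PT} extended the method of \cite{OAI} to other domains.

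By Paulsen's similarity theorem \cite[Chapter~9]{Pa}, the complete inequality with constant $2$ says that there is an operator $G$ such that
\begin{equation}\label{eq:metric}
I\le G\le4I,\qquad \overline{W(T)}\text{ is a complete spectral set for }G^{1/2}TG^{-1/2}.
\end{equation}
This gives no relation between $G$ and the structure of $T$. For example, it does not say that a convolution operator on a free group can be renormed by a convolution operator, or that a band matrix can be renormed by a band matrix. The problem we solve is whether $G$ can be found in the algebra generated by $T$ and $T^*$.

For other similarity theorems, this question has been studied in detail. The representations of a discrete group that can be unitarized at all can all be unitarized within the von Neumann algebras they generate exactly when the group is amenable. The analogous \emph{strong similarity property} of a $C^*$-algebra is equivalent to nuclearity; see Le Merdy \cite{LeM} and Pisier \cite{Pi07}. For operators with numerical range in a disk, Ando's structure theorem \cite{An,OA} provides a canonical similarity, and the validity of Ando's theorem inside a $C^*$-algebra is examined in \cite{FKP}. For a general numerical range we know of no such structure theorem, and we have found neither an answer to the question nor an explicit statement of it in the literature.

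Let $\vN(T)$ denote the von Neumann algebra generated by $T$ and $I$.

\begin{theoremA}[Theorem~\ref{thm:main}]
For every $T\in\B(H)$ there is $G\in\vN(T)$ satisfying \eqref{eq:metric}.
\end{theoremA}

In particular, $G$ commutes with every unitary operator that commutes with $T$. The bound $4$ is optimal, as $T=\big(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\big)$ shows.

\subsection*{Commuting coefficients}
An operator $C$ \emph{doubly commutes} with $T$ if it commutes with $T$ and $T^*$. In a complete inequality, the coefficients act on a separate tensor factor. The next theorem asks only for double commutation. Thus it concerns the maximal tensor product of $C^*$-algebras, where the complete inequality concerns the minimal one.

\begin{theoremB}[Theorem~\ref{thm:main}, Corollary~\ref{cor:tuples}]
If $C_0,\dots,C_m\in\B(H)$ doubly commute with $T$, then
\begin{equation}\label{eq:B}
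\Big\|\sum_{k=0}^mC_kT^k\Big\|\le2\sup_{z\in W(T)}\Big\|\sum_{k=0}^mC_kz^k\Big\|.
\end{equation}
If $T_1,\dots,T_n$ doubly commute in pairs, then
\[
\norm{F(T_1,\dots,T_n)}\le2^n\sup_{W(T_1)\times\dots\times W(T_n)}\norm F
\]
for every matrix polynomial $F$ in $n$ variables. Both constants are optimal.
\end{theoremB}

The $C_k$ need not commute with one another. The argument of \cite{CP,RS} does not depend on the algebra of coefficients, and it can be adapted to give \eqref{eq:B} with $1+\sqrt2$. The proofs of the constant $2$ in \cite{OAI,PT} use the trace of the matrix coefficients and the tensor decomposition of the underlying space. Bounds in several variables for tensor products of matrices were studied by Crouzeix and Kressner \cite{CK}.

\subsection*{A formula independent of the dimension}
Applied to a universal $C^*$-algebra, Theorem~A gives a statement that is new already for matrices. A \emph{$*$-polynomial} is a polynomial $g$ in two noncommuting variables, and $g(T,T^*)$ is its value at $T$.

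\begin{theoremC}[Theorem~\ref{thm:poly}]
Let $K$ be a compact convex subset of a bounded convex domain $\Om$. There is a $*$-polynomial $g$, depending only on $K$ and $\Om$, with the following property. For every $T$ with $W(T)\subseteq K$, the operator $G=g(T,T^*)$ satisfies $I\le G\le4I$, and $\overline\Om$ is a complete spectral set for $G^{1/2}TG^{-1/2}$.
\end{theoremC}

If $T$ is a matrix of bandwidth $b$, then $G$ has bandwidth at most $b\deg g$, whatever the size of $T$. Moreover, $G$ depends on $T$ in a Lipschitz way, with a constant independent of the dimension.

\subsection*{Complete bounds do not suffice}
If $\vN(T)$ is injective, Theorem~A follows from \eqref{eq:metric} by applying a conditional expectation to $G$. One might hope for a general argument that moves a similarity into the algebra. There is none.

\begin{theoremD}[Theorem~\ref{thm:inj}]
A von Neumann algebra $\M$ is injective if and only if every element of $\M\vt\B(\ell^2)$ that is similar to a contraction is similar to one by an invertible element of $\M\vt\B(\ell^2)$.
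\end{theoremD}

The examples behind Theorem~D have the closed unit disk as a complete $\kappa$-spectral set, with $\kappa$ as close to $1$ as we wish. Yet they satisfy no inequality over the disk for doubly commuting coefficients. They are versions of Foguel's operator \cite{Fo,Le} with operator weights, and they are close relatives of Pisier's counterexample to joint similarity \cite{Pi98}. The link between injectivity and row and column decompositions, on which they rely, is due to Haagerup and Pisier \cite{Ha,HP,Pi95}.

\subsection*{What is new}
To our knowledge, Theorems~A--D are new. Two estimates in the proof of Theorem~A are known in the matrix case, and we reprove them in the generality we need. They are the bound for Faber series of \cite{OAI}, and the comparison of mixed and diagonal Faber moments of \cite{OAI}, which we use in the form given in \cite[Lemma~3.2]{PT}.

In those papers, the estimates are applied at vectors where $F(T)$ attains, or almost attains, its norm. In the space $L^2(\N)$ of a semifinite algebra this is not possible, because the moments are controlled only by the $L^4$ norm, which may be unbounded along a maximizing sequence. We show instead that the two estimates give an inequality at \emph{every} vector of a dense subspace, for a nonlinear quantity that dominates the $L^4$ norm. This inequality can be iterated, and the comparison between $L^4$ and $L^2$ then costs nothing in the limit. The iteration is the device by which Krein \cite{Kr} and Lax \cite{La} bound symmetrizable operators. Duality turns the resulting $L^2$ estimate into a similarity, and the continuous decomposition of Takesaki removes the need for a trace.

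\subsection*{Open questions}
Our proof gives no bound for the degree of $g$ in Theorem~C in terms of $\operatorname{dist}(K,\partial\Om)$. We also do not know whether $\vN(T)$ can be replaced by $C^*(I,T)$ in Theorem~A without enlarging the spectral set.

\subsection*{Organization}
Section~\ref{sec:setting} collects the facts that we use. Section~\ref{sec:L2} proves the estimate on $L^2(\N)$. Section~\ref{sec:sim} deduces Theorem~A and \eqref{eq:B}, and Section~\ref{sec:cons} contains the consequences, among them Theorem~C. Theorem~D is proved in Section~\ref{sec:inj}.

\section{Setting}\label{sec:setting}

\subsection{Conventions}
Inner products are linear in the first variable, and algebras are unital. We write $\D$ for the open unit disk, $\T$ for its boundary and $dm$ for normalized arclength on $\T$. The operators that doubly commute with $T$ form the commutant $\vN(T)'$. The set $\overline{W(T)}$ is compact and convex and contains $\sigma(T)$. It is determined by the inequalities $\Rp(e^{i\theta}T)\le cI$ that $T$ satisfies, so it is the same in every faithful representation of a $C^*$-algebra containing $T$. For $G$ positive and invertible, $G^{1/2}BG^{-1/2}$ is a contraction if and only if $B^*GB\le G$.

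\subsection{Von Neumann algebras}\label{ssec:vn}
We refer to \cite{Ta} for the following facts. Let $\N$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and put $\norm x_p=\tau(|x|^p)^{1/p}$. The set
\[
\m=\{x\in\N:\norm x_1<\infty\}
\]
is a self-adjoint ideal of $\N$ and a dense subspace of $L^p(\N)$ for $1\le p<\infty$. H\"older's inequality holds, $L^1(\N)$ is the predual of $\N$, and $L^2(\N)$ is a Hilbert space with $\ip xy=\tau(y^*x)$.

By a \emph{conditional expectation} we mean a unital positive projection onto a von Neumann subalgebra that is a bimodule map over this subalgebra. It need not be normal. If $\RR$ acts continuously on a von Neumann algebra, averaging with an invariant mean gives a conditional expectation onto the fixed point algebra.

\begin{theorem}[{Takesaki; \cite[Chapters~X and~XII]{Ta}}]\label{thm:core}
Let $\M$ be a von Neumann algebra, and let $\N$ be its crossed product by the modular group of a faithful normal semifinite weight. Then $\N$ is semifinite, $\M$ is isomorphic to the fixed point algebra of an action of $\RR$ on $\N$, and $\N$ is the fixed point algebra of an action of $\RR$ on $\M\vt\B(L^2(\RR))$.
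\end{theorem}

An algebra $\M\subseteq\B(H)$ is \emph{injective} if there is a conditional expectation from $\B(H)$ onto $\M$. This does not depend on the representation. It passes to $\M\vt\B(\ell^2)$ and to ranges of conditional expectations. A semifinite algebra $\N$ is injective if $e\N e$ is injective for every finite projection $e$: these projections increase to $I$, and one takes a point-weak$^*$ cluster point of the maps $x\mapsto E_e(exe)$, where $E_e$ is a conditional expectation onto $e\N e$.

\subsection{Faber polynomials}\label{ssec:faber}
Call a bounded convex domain \emph{analytic} if its boundary is a regular real-analytic curve. Every neighbourhood of a compact convex set $K$ contains an analytic convex domain that contains $K$. Indeed, the level curves of the exterior conformal map of $K+\varepsilon\overline\D$ are convex \cite[Chapter~2]{Po}.

Let $\Om$ be an analytic convex domain, and let $\psi$ map $\{|t|>1\}$ conformally onto $\C\setminus\overline\Om$, with $\psi(\infty)=\infty$. Then $\psi$ is univalent on $\{|t|>t_0\}$ for some $t_0<1$. The Faber polynomials are defined by the expansion at infinity
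\[
\frac{t\psi'(t)}{\psi(t)-z}=\sum_{n\ge0}\Phi_n(z)\,t^{-n}.
\]
Here $\Phi_0=1$ and $\Phi_n$ has degree $n$. So a polynomial $Q$ with coefficients in a Hilbert space $E$ is a finite sum $\sum_n\Phi_nQ_n$ with uniquely determined $Q_n\in E$, and we put
\[
[Q]^2=\tfrac12\norm{Q_0}^2+\sum_{n\ge1}\norm{Q_n}^2 .
\]
Part (a) of the next lemma is the positivity of the double-layer potential \cite{DD}, and part (b) is the estimate for Faber series of \cite{OAI}. The weights in $[Q]$ are those of \cite[Section~6]{PT}.

\begin{lemma}\label{lem:faber}
\begin{enumerate}[(a)]
\item If $\overline{W(T)}\subset\Om$, then $\sum_n\norm{\Phi_n(T)}<\infty$ and
\[
P(t):=2I+\sum_{n\ge1}\big(t^{-n}\Phi_n(T)+t^n\Phi_n(T)^*\big)\ge0\qquad(t\in\T).
\]
\item For every polynomial $Q$ with coefficients in a Hilbert space $E$,
\[
[Q]^2\le\int_\T\norm{Q(\psi(u))}^2\,dm(u)\le2[Q]^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
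(a) The function $R(t)=t\psi'(t)(\psi(t)-T)^{-1}$ is holomorphic near $\{|t|\ge1\}\cup\{\infty\}$, with Laurent coefficients $\Phi_n(T)$. Hence these decay geometrically, and $P(t)=2\Rp R(t)$. For $t\in\T$, the number $t\psi'(t)$ is an outward normal to $\Om$ at $\psi(t)$. By convexity, $R(t)^{-1}=(\psi(t)-T)/(t\psi'(t))$ has nonnegative real part, and therefore so does $R(t)$.

(b) Since $\psi$ is univalent, the function
\[
s(t,u)=\frac{t\psi'(t)}{\psi(t)-\psi(u)}-\frac t{t-u}=t\,\partial_t\log\frac{\psi(t)-\psi(u)}{t-u}
\]
is holomorphic for $t_0<|t|,|u|\le\infty$, and it vanishes if either variable is infinite. Write $s(t,u)=\sum_{n,j\ge1}s_{nj}t^{-n}u^{-j}$. Expanding for large $t$ gives
\[
\Phi_n(\psi(u))=u^n+\sum_{j\ge1}s_{nj}u^{-j}\qquad(n\ge1).
\]
For distinct $t,u\in\T$ we have $2\Rp\frac t{t-u}=1$, so that
\[
k(t,u):=1+2\Rp s(t,u)=2\Rp\frac{t\psi'(t)}{\psi(t)-\psi(u)}\ge0,
\]
again by convexity. The mean of $k$ in each variable is $1$. Hence $(\Theta f)(u)=\int_\T k(t,u)f(t)\,dm(t)$ defines a contraction on $L^2(\T;E)$, and it maps $t^n$ to $\sum_js_{nj}u^{-j}$ for $n\ge1$. With $Q_+(u)=\sum_{n\ge1}Q_nu^n$ we obtain the orthogonal decomposition $Q\circ\psi=Q_0+Q_++\Theta Q_+$. Both inequalities follow.
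\end{proof}

\section{The inequality in noncommutative $L^2$}\label{sec:L2}

Throughout this section, $\N$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$, and $T\in\N$. For a polynomial $F(z)=\sum_kC_kz^k$ with coefficients in $\N$, define a bounded operator on $L^2(\N)$ by
\[
\Lambda_Fx=\sum_kT^kxC_k .
\]
Its adjoint is $\Lambda_F^*y=\sum_kT^{*k}yC_k^*$. Both operators leave $\m$ invariant, and
\begin{equation}\label{eq:anti}
\Lambda_Q\Lambda_F=\Lambda_{FQ}
\end{equation}
for any two such polynomials $F$ and $Q$.

Fix an analytic convex domain $\Om\supset\overline{W(T)}$, with Faber polynomials $\Phi_n$. For $x,y\in\m$ put
\[
J(y,x)=\Big(2\norm{y^*x}_2^2+\sum_{n\ge1}\norm{y^*\Phi_n(T)x}_2^2\Big)^{1/2},\qquad q(x)=J(x,x).
\]
These numbers are finite by Lemma~\ref{lem:faber}(a), and
\begin{equation}\label{eq:L4}
q(x)\ge\norm{x^*x}_2=\norm x_4^2 .
\end{equation}
For a polynomial $Q$ with coefficients in $\m$, the norm $[Q]$ is taken with $E=L^2(\N)$.

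\begin{lemma}\label{lem:J}
Let $x,y\in\m$.
\begin{enumerate}[(a)]
\item $J(y,x)$ is the supremum of $|\ip{\Lambda_Qx}{y}|$ over the polynomials $Q$ with coefficients in $\m$ and $[Q]\le1$.
\item $J(y,x)^2+J(x,y)^2\le2\,q(x)\,q(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\mu_n=y^*\Phi_n(T)x\in\m$. For $Q=\sum_n\Phi_nQ_n$ we have $\ip{\Lambda_Qx}y=\sum_n\tau(\mu_nQ_n)$, which has modulus at most $J(y,x)[Q]$. For the converse, take $Q_0=2\mu_0^*$, $Q_n=\mu_n^*$ for $1\le n\le\nu$ and $Q_n=0$ for $n>\nu$, and let $\nu\to\infty$.

(b) Let $P=P(t)\in\N$ be as in Lemma~\ref{lem:faber}(a). By Parseval's identity and the equality $\norm{a^*}_2=\norm a_2$,
\begin{equation}\label{eq:parseval}
\int_\T\norm{y^*Px}_2^2\,dm=J(y,x)^2+J(x,y)^2 .
\end{equation}
With $a=P^{1/2}x$ and $b=P^{1/2}y$,
\[
\norm{y^*Px}_2^2=\tau(aa^*bb^*)\le\norm{aa^*}_2\norm{bb^*}_2=\norm{x^*Px}_2\,\norm{y^*Py}_2 .
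\]
Integrate over $\T$ and apply the Cauchy--Schwarz inequality. By \eqref{eq:parseval}, $\int_\T\norm{x^*Px}_2^2\,dm=2q(x)^2$, and likewise for $y$.
\end{proof}

\begin{proposition}\label{prop:q}
Let $F$ be a polynomial with coefficients in $\N$ and $\sup_\Om\norm F\le1$. Then
\[
q(\Lambda_Fx)\le4\,q(x)\qquad\text{and}\qquad q(\Lambda_F^*x)\le4\,q(x)\qquad(x\in\m).
\]
\end{proposition}

\begin{proof}
Let $Q$ have coefficients in $\m$. Then so do $FQ$ and $QF$, and on $\partial\Om$ their values have $L^2(\N)$ norm at most that of $Q$. Lemma~\ref{lem:faber}(b) gives
\begin{equation}\label{eq:mult}
[FQ]\le\sqrt2\,[Q],\qquad[QF]\le\sqrt2\,[Q].
\end{equation}
Let $y=\Lambda_Fx$. By \eqref{eq:anti}, $\ip{\Lambda_Qy}y=\ip{\Lambda_{FQ}x}y$. Taking the supremum over $[Q]\le1$, and using \eqref{eq:mult} and both parts of Lemma~\ref{lem:J}, we get
\[
q(y)\le\sqrt2\,J(y,x)\le2\sqrt{q(x)q(y)} .
\]
Hence $q(y)\le4q(x)$. Next let $w=\Lambda_F^*x$. Then $\ip{\Lambda_Qw}w=\ip{\Lambda_F\Lambda_Qw}x=\ip{\Lambda_{QF}w}x$. In the same way, $q(w)\le\sqrt2\,J(x,w)\le2\sqrt{q(x)q(w)}$.
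\end{proof}

\begin{theorem}\label{thm:L2}
For every polynomial $F$ with coefficients in $\N$,
\[
\norm{\Lambda_Fx}_2\le2\sup_{W(T)}\norm F\;\norm x_2\qquad(x\in L^2(\N)).
\]
\end{theorem}

\begin{proof}
Since $\Om$ can be chosen in any neighbourhood of $\overline{W(T)}$, it suffices to show that $\norm{\Lambda_F}\le2$ when $\sup_\Om\norm F\le1$. Let $A=\Lambda_F^*\Lambda_F$, a positive operator on $L^2(\N)$, and let $x\in\m$ with $\norm x_2=1$. By Proposition~\ref{prop:q}, $q(A^kx)\le16^kq(x)$ for all $k\ge1$. So \eqref{eq:L4} gives $\norm{A^kx}_4\le4^kq(x)^{1/2}$. Jensen's inequality for the spectral measure of $A$ at $x$, followed by H\"older's inequality, yields
\[
\norm{\Lambda_Fx}_2^{2k}=\ip{Ax}x^k\le\ip{A^kx}x\le\norm{A^kx}_4\,\norm x_{4/3}\le4^k\,q(x)^{1/2}\norm x_{4/3}.
\]
Take $2k$-th roots and let $k\to\infty$. This gives $\norm{\Lambda_Fx}_2\le2$, and $\m$ is dense in $L^2(\N)$.
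\end{proof}

\section{Similarity inside the algebra}\label{sec:sim}

\subsection{Semifinite algebras}
The following criterion replaces Paulsen's theorem. Its proof combines separation with the usual realization of a contractive analytic function as a transfer function.

\begin{proposition}\label{prop:dual}
Let $\N$ be as in Section~\ref{sec:L2}, let $B\in\N$ have spectral radius less than $1$, and let $\kappa\ge1$. Suppose that
\begin{equation}\label{eq:hyp}
\Big\|\sum_{k\ge0}B^kxD_k\Big\|_2\le\kappa\norm x_2\qquad(x\in L^2(\N))
\end{equation}
for every holomorphic $D(w)=\sum_kD_kw^k$ from $\D$ to the closed unit ball of $\N$. Then there is $G\in\N$ with $I\le G\le\kappa^2I$ and $B^*GB\le G$.
\end{proposition}

\begin{proof}
The set $\mathcal C=\{G-B^*GB:G\in\N,\ I\le G\le\kappa^2I\}$ is convex and weak$^*$ compact. Suppose that it does not meet the positive cone of $\N$. By the Hahn--Banach theorem, there is a positive $Z\in L^1(\N)$ with $\sup_{a\in\mathcal C}\tau(Za)<0$. Since $\mathcal C$ is bounded, we may truncate $Z$ and assume that $Z\in\m$.

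Let $X,Y\in\m$ be the positive and negative parts of $Z-BZB^*$, and let $e$ be the support projection of $X$. For $G=I+(\kappa^2-1)e$ we find
\begin{equation}\label{eq:sep}
\kappa^2\tau(X)-\tau(Y)=\tau\big(Z(G-B^*GB)\big)<0 .
\end{equation}
Put $x=X^{1/2}$, $y=Y^{1/2}$ and $z=Z^{1/2}$; these lie in $\N\cap L^2(\N)$. Since $BZB^*+X=Z+Y$, the elements
\[
R_1=\begin{pmatrix}Bz&x\\0&0\end{pmatrix},\qquad R_2=\begin{pmatrix}z&y\\0&0\end{pmatrix}
\]
of $M_2(\N)$ satisfy $R_1R_1^*=R_2R_2^*$. By polar decomposition, $R_2=R_1U$ for a contraction $U=\big(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\big)\in M_2(\N)$. That is,
\[
z=Bz\alpha+x\gamma,\qquad y=Bz\beta+x\delta .
\]
Iterating the first equation gives $z=\sum_{k\ge0}B^kx\gamma\alpha^k$. Hence $y=\sum_kB^kxD_k$, where
\[
D(w)=\sum_kD_kw^k=\delta+w\gamma(I-w\alpha)^{-1}\beta .
\]
For a vector $h$ and $w\in\D$, put $v=(I-w\alpha)^{-1}\beta h$. Then $U$ maps $(wv,h)$ to $(v,D(w)h)$, so $\norm{D(w)h}\le\norm h$. Now \eqref{eq:hyp} gives $\tau(Y)=\norm y_2^2\le\kappa^2\norm x_2^2=\kappa^2\tau(X)$, contrary to \eqref{eq:sep}.
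\end{proof}

\subsection{Arbitrary algebras}

\begin{proposition}\label{prop:conf}
Let $\M$ be a von Neumann algebra and $T\in\M$. Let $\Om$ be a bounded convex domain containing $\overline{W(T)}$, and let $\varphi$ map $\Om$ conformally onto $\D$. There is $G\in\M$ with $I\le G\le4I$ and $\varphi(T)^*G\varphi(T)\le G$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:core}, we may regard $\M$ as a subalgebra of a semifinite algebra $\N$, with a conditional expectation $E:\N\to\M$. The element $B=\varphi(T)\in\M$ has spectral radius less than $1$.

We check \eqref{eq:hyp} with $\kappa=2$. By Runge's theorem, $\varphi$ is a locally uniform limit of polynomials $p$ on $\Om$. Applying Theorem~\ref{thm:L2} to $\sum_{k\le\nu}p^kD_k$ and passing to the limit, we obtain
\[
\Big\|\sum_{k\le\nu}B^kxD_k\Big\|_2\le2\sup_{W(T)}\Big\|\sum_{k\le\nu}\varphi^kD_k\Big\|\,\norm x_2 .
\]
Since $\sup_{W(T)}|\varphi|<1$, we may let $\nu\to\infty$, and \eqref{eq:hyp} follows.

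Proposition~\ref{prop:dual} gives $G_0\in\N$ with $I\le G_0\le4I$ and $B^*G_0B\le G_0$. Put $G=E(G_0)$. Then $I\le G\le4I$ and $B^*GB=E(B^*G_0B)\le G$.
\end{proof}

We also need von Neumann's inequality with doubly commuting coefficients, which is well known.

\begin{lemma}\label{lem:vn}
Let $B\in\B(H)$ be a contraction with spectral radius less than $1$. Let $D(w)=\sum_kD_kw^k$ be bounded and holomorphic on $\D$, with coefficients that doubly commute with $B$. Then $\norm{\sum_kD_kB^k}\le\sup_\D\norm D$.
\end{lemma}

\begin{proof}
With $\Delta=(I-BB^*)^{1/2}$, the map $Vh=(\Delta B^{*n}h)_{n\ge0}$ is an isometry from $H$ into $\ell^2(H)=H^2(\D;H)$. The operator $M_D$ of multiplication by $D$ has norm $\sup_\D\norm D$, and
\[
(M_D^*Vh)_n=\sum_kD_k^*\Delta B^{*(n+k)}h=\Delta B^{*n}\Big(\sum_kD_kB^k\Big)^*h .
\]
Thus $\sum_kD_kB^k=V^*M_DV$.
\end{proof}

For $F(z)=\sum_kC_kz^k$ with $C_k\in M_d(\vN(T)')$, write $F(T)=\sum_kC_k(I_d\otimes T^k)$.

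\begin{theorem}\label{thm:main}
For every $T\in\B(H)$ there is $G\in\vN(T)$ with $I\le G\le4I$ such that
\begin{equation}\label{eq:main}
F(T)^*(I_d\otimes G)F(T)\le\Big(\sup_{W(T)}\norm F\Big)^2(I_d\otimes G)
\end{equation}
for all $d\ge1$ and all polynomials $F$ with coefficients in $M_d(\vN(T)')$. In particular, $\norm{F(T)}\le2\sup_{W(T)}\norm F$ for these $F$.
\end{theorem}

\begin{proof}
Let $\Om_j=\overline{W(T)}+j^{-1}\D$, with conformal map $\varphi_j$ onto $\D$. Let $G_j$ be given by Proposition~\ref{prop:conf} for $\M=\vN(T)$ and $\Om_j$. Put $R=I_d\otimes G_j^{1/2}$. The operator $B=R(I_d\otimes\varphi_j(T))R^{-1}$ is a contraction with spectral radius less than $1$, and both $B$ and $R$ lie in $I_d\otimes\vN(T)$. The Taylor coefficients $D_k$ of $F\circ\varphi_j^{-1}$ are linear combinations of the coefficients of $F$, so they doubly commute with $B$ and $R$. By the composition rule of the holomorphic calculus, applied to the powers of $\varphi_j^{-1}$,
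\[
\sum_kD_kB^k=RF(T)R^{-1}.
\]
Lemma~\ref{lem:vn} now gives \eqref{eq:main} with $G_j$ in place of $G$ and $\Om_j$ in place of $W(T)$. The sequence $(G_j)$ does not depend on $d$ or $F$, and any of its weak$^*$ cluster points satisfies \eqref{eq:main}. The last assertion follows from $I\le G\le4I$.
\end{proof}

Scalar matrix coefficients in \eqref{eq:main} give Theorem~A, and $d=1$ gives \eqref{eq:B}.

\section{Consequences}\label{sec:cons}

\subsection{Doubly commuting tuples}

\begin{corollary}\label{cor:tuples}
Let $T_1,\dots,T_n\in\B(H)$ doubly commute in pairs. For every matrix polynomial $F$ in $n$ variables,
\[
\norm{F(T_1,\dots,T_n)}\le2^n\sup_{W(T_1)\times\dots\times W(T_n)}\norm F ,
\]
and $2^n$ cannot be lowered.
\end{corollary}

\begin{proof}
The coefficients of the polynomial $z\mapsto F(z,T_2,\dots,T_n)$ lie in $M_d(\vN(T_1)')$. So Theorem~\ref{thm:main} gives
\[
\norm{F(T_1,\dots,T_n)}\le2\sup_{z\in W(T_1)}\norm{F(z,T_2,\dots,T_n)},
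\]
and we conclude by induction. For optimality, let $T_i$ act as $\big(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\big)$ on the $i$-th factor of $(\C^2)^{\otimes n}$. Then $W(T_i)=\overline\D$ and $\norm{T_1\cdots T_n}=2^n$.
\end{proof}

\subsection{Almost commuting coefficients}
Because \eqref{eq:B} requires no tensor decomposition, it is stable under small errors in the commutation relations, uniformly in the dimension.

\begin{corollary}\label{cor:almost}
Let $K$ be compact and convex, and let $m\ge1$ and $\varepsilon>0$. There is $\delta>0$ such that, on every Hilbert space,
\[
\Big\|\sum_{k=0}^mC_kT^k\Big\|\le2\max_{z\in K}\Big\|\sum_{k=0}^mC_kz^k\Big\|+\varepsilon
\]
whenever $W(T)\subseteq K$ and the $C_k$ are contractions whose commutators with $T$ and $T^*$ have norm at most $\delta$.
\end{corollary}

\begin{proof}
Otherwise there are counterexamples $T^{(j)},C_k^{(j)}\in\B(H_j)$ with $\delta=1/j$. They are bounded, since $\norm{T^{(j)}}\le2\max_K|z|$. Let $T$ and $C_k$ be their classes in the $C^*$-ultraproduct of the $\B(H_j)$ along a free ultrafilter, represented faithfully on a Hilbert space. Then $W(T)\subseteq K$, and the $C_k$ doubly commute with $T$. Norms in the ultraproduct are limits of norms, so $\norm{\sum_kC_kT^k}\ge2\norm{\sum_kC_kz^k}+\varepsilon$ for every $z\in K$. This contradicts \eqref{eq:B}.
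\end{proof}

\subsection{A universal polynomial}

\begin{theorem}\label{thm:poly}
Let $K$ be a nonempty compact convex subset of a bounded convex domain $\Om$, and let $\varphi$ map $\Om$ conformally onto $\D$. There is a $*$-polynomial $g$ such that, for every operator $T$ with $W(T)\subseteq K$, the operator $G=g(T,T^*)$ satisfies
\begin{equation}\label{eq:poly}
I\le G\le4I,\qquad\varphi(T)^*G\varphi(T)\le G .
\end{equation}
Consequently $\overline\Om$ is a complete spectral set for $G^{1/2}TG^{-1/2}$.
\end{theorem}

\begin{proof}
Let $T_0$ be the direct sum of all operators on $\ell^2$ and on the spaces $\C^n$ with numerical range in $K$. It is bounded, and $W(T_0)\subseteq K$. Put $\A=C^*(I,T_0)$. Every $T$ with $W(T)\subseteq K$ is a direct sum of operators on separable spaces, so there is a unital $*$-homomorphism of $\A$ that maps $T_0$ to $T$. It therefore suffices to obtain \eqref{eq:poly} for $T_0$.

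Let $B=\varphi(T_0)$ and $r=\max_K|\varphi|<1$. Apply Theorem~\ref{thm:main} in the universal representation of $\A$, and approximate $\varphi$ by polynomials. This gives $\widetilde G\in\A^{**}$ with $I\le\widetilde G\le4I$ and $r^2\widetilde G-B^*\widetilde GB\ge0$. Consider the convex set
\[
\mathcal C=\{r^2a-B^*aB-b:\ a,b\in\A,\ I\le a\le4I,\ b\ge0\}.
\]
By Kaplansky's density theorem, we may let $a$ tend weak$^*$ to $\widetilde G$, and $b$ to $r^2\widetilde G-B^*\widetilde GB$. So $0$ lies in the weak closure of $\mathcal C$ in $\A$, and hence in its norm closure. Thus, with $\eta=(1-r^2)/2$, there is $a\in\A$ such that
\[
I\le a\le4I,\qquad B^*aB\le r^2a+\eta I\le a-\eta I .
\]
For small $s>0$, the element $a_s=(1-s)a+2sI$ makes all three of $a_s-I$, $4I-a_s$ and $a_s-B^*a_sB$ positive and invertible. These conditions are open among the self-adjoint elements of $\A$. They therefore hold for some self-adjoint element of the form $g(T_0,T_0^*)$.

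The last assertion follows from Lemma~\ref{lem:vn}, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Similarity to a contraction and injectivity}\label{sec:inj}

We use two results of Haagerup \cite[Lemmas~2.2 and~2.4]{Ha}. Norms of tensors are minimal norms, and $\bar a$ is the operator $a$ acting on the conjugate Hilbert space.
\begin{enumerate}
\item[(H1)] If a finite von Neumann algebra is not injective, then it has a nonzero direct summand containing unitaries $u_1,\dots,u_n$ with $\norm{\sum_iu_i\otimes\bar u_i}<n$.
\item[(H2)] For finite families of operators, $\norm{\sum_ix_i\otimes c_i}^2\le\norm{\sum_ix_i\otimes\bar x_i}\,\norm{\sum_ic_i\otimes\bar c_i}$.
\end{enumerate}
The next lemma is also known; compare \cite{HP,Pi95}.

\begin{lemma}\label{lem:RC}
Let $x_1,\dots,x_m\in\B(H)$ and $\theta=\norm{\sum_ix_i\otimes\bar x_i}$. There are $a_i,b_i\in\B(H)$ with $x_i=a_i+b_i$, $\norm{\sum_ia_i^*a_i}\le\theta$ and $\norm{\sum_ib_ib_i^*}\le\theta$.
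\end{lemma}

\begin{proof}
Let $e_{ij}$ be the matrix units of $M_m$, and put $\delta_i=e_{1i}\oplus e_{i1}$. For matrices $c_i$, the sum $\sum_ic_i\otimes\bar c_i$ is the product of the row $(c_i\otimes I)$ and the column $(I\otimes\bar c_i)$. Hence
\[
\Big\|\sum_ic_i\otimes\bar c_i\Big\|\le\max\Big\{\Big\|\sum_ic_ic_i^*\Big\|,\Big\|\sum_ic_i^*c_i\Big\|\Big\}=\Big\|\sum_i\delta_i\otimes c_i\Big\|^2 .
\]
By (H2), the linear map $\delta_i\mapsto x_i$ has completely bounded norm at most $\theta^{1/2}$. By Wittstock's theorem \cite[Chapter~8]{Pa}, it extends to a map $\Psi:M_m\oplus M_m\to\B(H)$ with the same bound. Put $a_i=\Psi(e_{1i}\oplus0)$ and $b_i=\Psi(0\oplus e_{i1})$. The estimates hold because the column $(e_{1i})_i$ and the row $(e_{i1})_i$ have norm $1$.
\end{proof}

\begin{proposition}\label{prop:foguel}
Let $\Pc\subseteq\B(H)$ be a finite von Neumann algebra containing unitaries $u_1,\dots,u_n$ with $\rho:=n^{-1}\norm{\sum_iu_i\otimes\bar u_i}<1$. For every $\kappa>1$ there is $T\in\Pc\vt\B(\ell^2\oplus\ell^2)$ that is similar to a contraction with condition number at most $\kappa$, but is not similar to a contraction by any invertible element of $\Pc\vt\B(\ell^2\oplus\ell^2)$.
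\end{proposition}

\begin{proof}
List the operators $n^{-l/2}u_{i_1}\cdots u_{i_l}$, for all words $(i_1,\dots,i_l)$ of length $l\ge1$, in order of increasing length, as $x_1,x_2,\dots$. Each $x_k$ is a positive number $c_k$ times a unitary. Summing over the words of a fixed length $l$, we have
\[
\sum c_k^2=1,\qquad\Big\|\sum x_k\otimes\bar x_k\Big\|\le\rho^l .
\]
Applying Lemma~\ref{lem:RC} for each $l$, we write $x_k=a_k+b_k$ in $\B(H)$, with $\sum_ka_k^*a_k$ and $\sum_kb_kb_k^*$ bounded by $\sum_l\rho^l<\infty$.

Let $(e_j)_{j\ge0}$ be the basis of $\ell^2$, with matrix units $e_{ij}$, and let $S$ be the unilateral shift on $H\otimes\ell^2$. Put $n_k=3^k$ and $N_k=2n_k+1$, so that $N_{k+1}\ge2N_k$. For $\varepsilon>0$ define
\[
T=\begin{pmatrix}S^*&\varepsilon Q\\0&S\end{pmatrix},\qquad Q=\sum_kx_k\otimes e_{n_kn_k}.
\]

We first show that $T$ is similar to a contraction. The partial isometries $L_k=\sum_{j=0}^{n_k}e_{N_k-j,\,j}$ have mutually orthogonal ranges, since the intervals $(n_k,N_k]$ are disjoint. Hence
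\[
Y=\sum_ka_k\otimes L_k-\sum_kb_k\otimes L_k^*
\]
is bounded, with $\norm Y\le\norm{\sum_ka_k^*a_k}^{1/2}+\norm{\sum_kb_kb_k^*}^{1/2}$. If $i+j=N_k$, the entry $Y_{ij}$ equals $a_k$ for $i>j$ and $-b_k$ for $i<j$; all other entries vanish. The $(i,j)$ entry of $S^*Y-YS$ is $Y_{i+1,j}-Y_{i,j+1}$, which is $a_k+b_k$ for $i=j=n_k$ and is $0$ otherwise. So $S^*Y-YS=Q$, and
\[
T=\begin{pmatrix}I&-\varepsilon Y\\0&I\end{pmatrix}\begin{pmatrix}S^*&0\\0&S\end{pmatrix}\begin{pmatrix}I&\varepsilon Y\\0&I\end{pmatrix}.
\]
For small $\varepsilon$, the condition number is at most $\kappa$.

Now suppose that $RTR^{-1}$ is a contraction for some invertible $R\in\Pc\vt\B(\ell^2\oplus\ell^2)$, and put $\lambda=\norm R\norm{R^{-1}}$. Choose a normal tracial state $\tau$ on $\Pc$, and represent $\Pc\vt\B(\ell^2\oplus\ell^2)$ on $L^2(\Pc,\tau)\otimes(\ell^2\oplus\ell^2)$ by left multiplication. For $C\in\Pc$, right multiplication by $C$ defines an operator $C^\circ$ of norm at most $\norm C$ in the commutant of this representation. Let $F(z)=\sum_\nu C_\nu z^\nu$ be a polynomial with coefficients in $\Pc$. Applying Lemma~\ref{lem:vn} to $rRTR^{-1}$ and letting $r\uparrow1$, we get
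\[
\Big\|\sum_\nu C_\nu^\circ T^\nu\Big\|\le\lambda\max_\T\norm F .
\]
The upper right block of $T^\nu$ is $\varepsilon\sum_{i+j=\nu-1}S^{*i}QS^j$. Its $(0,0)$ entry is $\varepsilon x_k$ if $\nu=N_k$, and is $0$ for all other $\nu$. Evaluating this entry at the unit vector $I\in L^2(\Pc,\tau)$ gives
\begin{equation}\label{eq:paley}
\varepsilon\Big|\sum_k\tau(x_kC_{N_k})\Big|\le\lambda\max_\T\norm F .
\end{equation}

We contradict \eqref{eq:paley} with Fournier's recursion \cite{Fou}. Fix $l\ge1$, let $m$ be the number of words of length between $1$ and $l$, and put $s=l^{-1/2}$. Starting from $F_0=0$ and $E_0=I$, define Laurent polynomials with coefficients in $\Pc$ by
\[
\begin{pmatrix}F_k\\E_k\end{pmatrix}=\begin{pmatrix}I&sz^{N_k}x_k^*\\-sz^{-N_k}x_k&I\end{pmatrix}\begin{pmatrix}F_{k-1}\\E_{k-1}\end{pmatrix}\qquad(1\le k\le m).
\]
For $z\in\T$, the square matrix is $(1+s^2c_k^2)^{1/2}$ times a unitary. Since $\sum_{k\le m}c_k^2=l$, we have $\max_\T\norm{F_m}\le\exp(1/2)$. By induction, the exponents occurring in $F_k$ lie in $[1,N_k]$, and those in $E_k-I$ lie in $(-N_k,0)$. For $k\ge2$, the exponents in $F_k-F_{k-1}$ therefore lie in $(N_k-N_{k-1},N_k]\subseteq(N_{k-1},N_k]$. It follows that $F_m$ is a polynomial whose coefficient at $z^{N_k}$ is $sx_k^*$ for $k\le m$ and $0$ for $k>m$. For $F=F_m$, \eqref{eq:paley} gives $\varepsilon\sqrt l\le\lambda\exp(1/2)$, which is false for large $l$.
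\end{proof}

\begin{theorem}\label{thm:inj}
Let $\M$ be a von Neumann algebra and $\widetilde\M=\M\vt\B(\ell^2)$.
\begin{enumerate}[(a)]
\item If $\M$ is injective, every $T\in\widetilde\M$ that is similar to a contraction is similar to one within $\widetilde\M$, with no larger condition number.
\item If $\M$ is not injective and $\kappa>1$, there is $T\in\widetilde\M$ that is similar to a contraction with condition number at most $\kappa$, but is not similar to a contraction within $\widetilde\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $I\le G\le\kappa^2I$ and $T^*GT\le G$. Apply to $G$ a conditional expectation onto the injective algebra $\widetilde\M$.

(b) By Paulsen's theorem, the least condition number of a similarity between $T$ and a contraction is the same in all faithful representations. We may therefore replace $\widetilde\M$ by the isomorphic algebra $\M\vt\B(L^2(\RR))\vt\B(\ell^2\oplus\ell^2)$. Let $\N$ be as in Theorem~\ref{thm:core}. Then $\N\vt\B(\ell^2\oplus\ell^2)$ is the fixed point algebra of an action of $\RR$ on $\widetilde\M$, so it is the range of a conditional expectation $E$.

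The algebra $\N$ is not injective, because $\M$ is the range of a conditional expectation on $\N$. By Section~\ref{ssec:vn} and (H1), there is a nonzero finite projection $p\in\N$ such that $\Pc=p\N p$ satisfies the hypothesis of Proposition~\ref{prop:foguel}. Let $T$ be the operator given there, extended by zero to an element of $\widetilde\M$. It is similar to a contraction with condition number at most $\kappa$. If a positive invertible $G\in\widetilde\M$ satisfied $T^*GT\le G$, then $(p\otimes I)E(G)(p\otimes I)$ would be a positive invertible element of $\Pc\vt\B(\ell^2\oplus\ell^2)$ satisfying the same inequality. Proposition~\ref{prop:foguel} excludes this.
\end{proof}

\end{document}
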